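\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{restateA}{Theorem \ref{thm:main}}
\newtheorem*{restateB}{Theorem \ref{thm:mon}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Circ}{\mathrm{Circuit}}
\newcommand{\CircM}{\mathrm{Circuit}^{\mathsf{mon}}}
\newcommand{\V}[1]{\mathsf{#1}}
\newcommand{\Sin}{S_{\mathrm{in}}}
\newcommand{\Sout}{S_{\mathrm{out}}}
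\newcommand{\Fin}{F_{\mathrm{in}}}
\newcommand{\Fout}{F_{\mathrm{out}}}
\newcommand{\Froot}{F_{\mathrm{root}}}

\title{Linear Degree and Exponential Size:\\
Sum-of-Squares and the Minimum Circuit Size Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the degree that the Sum-of-Squares (SoS) proof system needs
in order to prove a circuit lower bound. There is an absolute constant
$c$ such that, for every $f:\bits^n\to\bits$ and every $s\ge n^c$, any
SoS refutation of the claim that $f$ has a circuit of size $s$ has degree
$\Omega(s)$ and size $2^{\Omega(s)}$. The degree bound is optimal up to a
constant factor, and the size bound is optimal up to a factor $\log s$ in
the exponent.

Austrin and Risse had shown degree $\Omega(s^{1-\eps})$. Their size bounds
apply only to functions that nearly have small circuits, and they asked
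about the remaining functions. Our theorem covers all of them. In
particular, SoS has no polynomial size proofs of
$\mathbf{NP}\not\subseteq\mathbf{P}/\mathrm{poly}$. The same bounds hold
for the monotone circuit size of every slice function.
\end{abstract}

\section{Introduction}

An instance of the minimum circuit size problem (MCSP) is the truth table
of a function $f:\bits^n\to\bits$ together with a number $s$, and the task
is to decide whether $f$ has a circuit with at most $s$ gates. An
efficient algorithm would break one-way functions \cite{KC00}, so the
problem is believed to be hard. A positive answer is easy to certify by
exhibiting the circuit. A certificate for a negative answer is a proof of
a circuit lower bound.

Proof complexity lets us study such certificates unconditionally.
Following Razborov \cite{Razb98}, one writes down a formula $\Circ_s(f)$
whose variables describe a circuit of size $s$ and its computation on each
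of the $2^n$ inputs, and whose constraints say that all outputs agree with
$f$. If a proof system has no short refutation of this formula, then no
algorithm whose reasoning can be carried out in the system rejects the
instance quickly. If this is so for \emph{every} $f$, then the system
cannot efficiently prove any circuit lower bound of size $s$, and in
particular not one for SAT.

The system considered here is Sum-of-Squares (SoS), which underlies the
standard hierarchy of semidefinite relaxations. Its refutations are
polynomial identities, and they are measured by their degree and by their
size, that is, their number of monomials. Size is the measure that
corresponds to the length of a proof. A degree bound implies a size bound
when the degree is well above the square root of the number of variables
\cite{AH19}. This is far from the case for $\Circ_s(f)$, which has about
$s2^n$ variables.

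Size lower bounds that hold for every $f$ are known in a few other
systems. For Resolution they are due to Raz \cite{Raz04} and Razborov
\cite{Razb04} and come from the weak pigeonhole principle, which is easy
for SoS \cite{GHP02}. Razborov \cite{Razb15} used pseudorandom generators
in the sense of \cite{ABRW04,Kra04} to obtain size $2^{s^{\Omega(1)}}$ for
DNF-Resolution of small width and for Polynomial Calculus Resolution in
characteristic other than two. Garl\'ik, Gryaznov, Ren and Tzameret
\cite{GGRT26} recently handled Polynomial Calculus Resolution over $\F$ by
means of the weak rank principle, and they also gave a generator that is
hard for Sherali--Adams. Kunisky and Yu \cite{KY26} determined the SoS
degree of that principle over real variables.

For SoS and Boolean circuits, the strongest results we know of are those
of Austrin and Risse \cite{AR23}. They proved that for every $\eps>0$,
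every $s\ge n^{d(\eps)}$ and every $f$, refuting $\Circ_s(f)$ takes degree
$\Omega_\eps(s^{1-\eps})$, and that degree $O(s)$ suffices whenever the
formula is unsatisfiable. They also proved a size bound of
$\exp(\Omega_\eps(s^{2-\eps}/t))$, for $t\ge s$, provided that $f$ has an
errorless heuristic circuit of size $s/2$ that declines to answer on at
most $t$ inputs. This bound is meaningful only for $t<s^2$, so it concerns
functions of circuit complexity at most about $s^2$. It says nothing about
a random function, or about SAT if SAT needs large circuits. Size bounds
for the other functions are the first open problem of \cite{AR23}, and the
gap is pointed out again in \cite{KPS26}.

\subsection{Our Results}

We remove both the loss of $s^\eps$ and the assumption on $f$.

\begin{theorem}\label{thm:main}
There are constants $c,\delta>0$ such that for all $n\ge2$, all $s\ge n^c$
and every $f:\bits^n\to\bits$, any SoS refutation of $\Circ_s(f)$ contains
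at least $2^{\delta s}$ distinct monomials of degree at least $\delta s$.
In particular, it has degree $\Omega(s)$ and size $2^{\Omega(s)}$.
\end{theorem}

Together with the upper bound of \cite[Section~6]{AR23}, this shows that
the SoS degree of $\Circ_s(f)$ is $\Theta(s)$ whenever $s\ge n^c$ and $f$
has no circuit of size $s$. The refutation given there goes through all
$2^{O(s\log s)}$ circuits and spends on each a derivation of degree $O(s)$
in $O(s)$ variables. The minimum size thus lies between $2^{\Omega(s)}$
and $2^{O(s\log s)}$.

The formula $\Circ_s(f)$ has length $2^n\cdot s^{O(1)}$, so
Theorem~\ref{thm:main} rules out refutations of size polynomial in this
length. Taking $f$ to be SAT shows that SoS has no polynomial size proofs
of $\mathbf{NP}\not\subseteq\mathbf{P}/\mathrm{poly}$ in Razborov's
formalization. The bounds place no restriction on coefficients, allow a
separate variable for each negated literal, and also hold for the CNF
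encoding (Appendix~\ref{app:cnf}).

The monotone results of \cite{AR23} improve in the same way. A function
$f$ is an \emph{$\ell$-slice function} if it is $0$ on inputs of Hamming
weight below $\ell$ and $1$ on inputs of weight above $\ell$. The formula
$\CircM_s(f)$ says that $f$ has a monotone circuit of size $s$.

\begin{theorem}\label{thm:mon}
There are constants $c,\delta>0$ such that for all $n\ge2$, all $s\ge n^c$
and every slice function $f$ on $n$ bits, any SoS refutation of
$\CircM_s(f)$ contains at least $2^{\delta s}$ distinct monomials of degree
at least $\delta s$.
\end{theorem}

\subsection{Overview of Proof Techniques}

\paragraph{Degree Lower Bound:}
We start from the reduction of Austrin and Risse. They fix the whole
circuit except for $m$ constants, which we call the \emph{key}. On input
$\alpha$ the circuit outputs the parity of $k=n^{O(1)}$ key bits, chosen by
the expander of Guruswami, Umans and Vadhan \cite{GUV09}. The formula then
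amounts to an expanding system of parity constraints, which is hard for
SoS \cite{Gri01,Sch08}. This loses a factor $m^\eps$ in the expander, a
factor $n^{O(1)}$ in the circuit that selects the key bits, and a factor
$k$ when gate values are written in terms of the key. A better expander
would not be enough. For $m\le 2^{n/2}$, any $2^n$ parities of $m$ bits
include $O(m/n)$ that sum to zero.

We therefore let the expander read from a \emph{table} with
$m^{1+3\gamma}$ entries, for a small constant $\gamma$. The table is
obtained from the key by iterating a length doubling linear map of
constant locality along a binary tree, as in the construction of
Goldreich, Goldwasser and Micali \cite{GGM86}. Iteration of this kind was
brought to proof complexity by Kraj\'i\v{c}ek \cite{Kra04} and Razborov
\cite{Razb15}, who iterate all the way to length $2^n$. We stop at depth
$O(\gamma\log m)$, where each entry still depends on only $m^{O(\gamma)}$
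key bits. The table is never written down. The circuit recomputes the few
entries it needs, and fetches all the key bits involved with $O(m)$ gates
in total. So we can take $m=\Omega(s)$.

In the analysis every intermediate value of the tree is a variable of its
own. This gives an \emph{inner} system of equations of constant width in
which sets of up to $\Omega(m)$ equations expand. The \emph{outer} system,
which links the table to $f$, expands for sets of up to $m^{1+\gamma}$
equations. We measure degree with weights, charging only $m^{-\gamma}$ for
a variable of the outer system. This absorbs all the losses above.

\paragraph{Size Lower Bound:}
We use a random restriction that kills any monomial of large weighted
degree with probability $1-2^{-\Omega(m)}$. The difficulty lies in the
partial sums of the outer parities. There are exponentially many of them,
and fixing table entries at random will hardly ever fix a long one.
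Instead we cut a parity at a random position and declare the partial sum
at that position to be a random bit. But a cut near either end would
create a short equation, and exponentially many short equations destroy
expansion.

To avoid this, we let the computation on $\alpha$ follow a path through
two binary trees that are joined at their leaves. Each edge contributes a
parity of $k$ table entries, and each vertex carries a variable for the
running sum. We cut only the edges of a random matching. The two endpoint
variables of a cut edge can then be eliminated, and what remains expands
wherever the cuts were made. Partial sums are also restricted at random in
\cite{Razb15}, and our treatment of gates that depend on two parities uses
the covering argument of Segerlind, Buss and Impagliazzo \cite{SBI04}.

\paragraph{Monotone Circuits:}
As in \cite{AR23}, negations can be removed on a slice by the method of
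Berkowitz \cite{Ber82}. We apply it once to the entire circuit, which costs
a constant factor and leaves the rest of the proof unchanged.

\subsection{Organization}

Section~\ref{sec:prelim} collects definitions and combinatorial tools.
Section~\ref{sec:framework} reduces the lower bounds to the construction
of a suitable parity system and circuit. Section~\ref{sec:general} gives
this construction and proves Theorem~\ref{thm:main}, and
Section~\ref{sec:monotone} proves Theorem~\ref{thm:mon}.
Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary and $[n]=\{1,\dots,n\}$. We identify $\F$ with
$\bits\subset\R$ and write $\oplus$ for addition in $\F$. Circuits consist
of $\land$ and $\lor$ gates of fan-in two and of $\lnot$ gates, and they
may use the constants $0$ and $1$.

A bipartite graph is a \emph{$(K,k,a)$-expander} if all left vertices have
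degree $k$ and every set $W$ of at most $K$ left vertices has a
neighborhood $N(W)$ of size at least $a|W|$. A \emph{unique neighbor} of
$W$ is a vertex with exactly one neighbor in $W$. The \emph{neighbor
function} maps $(u,j)$ to the $j$th neighbor of the left vertex $u$.

\begin{claim}\label{clm:unique}
In a $(K,k,(1-\eps)k)$-expander, if $|W|\le K$, then all but at most
$2\eps k|W|$ of the edges leaving $W$ end in unique neighbors of $W$.
\end{claim}

\begin{proof}
If $t$ of these edges do not, then $|N(W)|\le k|W|-t/2$.
\end{proof}

We use two published constructions.

\begin{theorem}[\cite{GUV09}]\label{thm:guv}
For all $\gamma,\eps>0$ there is an $a$ such that for all integers
$\nu\ge2$ and $2\le K\le2^\nu$ there is a $(K,k_0,(1-\eps)k_0)$-expander
with left side $\bits^\nu$, degree $k_0\le\nu^a$ and at most
$k_0^2K^{1+\gamma}$ right vertices, whose neighbor function has circuits of
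size $\nu^a$.
\end{theorem}

\begin{theorem}[{\cite{GG81}, see \cite[Section~8]{HLW06}}]\label{thm:gg}
Let $\lambda>0$ and let $D$ be a sufficiently large power of $8$. For every
$a\ge1$ there are permutations $\pi_1,\dots,\pi_D$ of $V=\Z_{2^a}^2$, each
with circuits of size $O_D(a)$, such that for all $A,B\subseteq V$,
\[
 |\{(v,i): v\in A,\ \pi_i(v)\in B\}|
 \le D\Big(\frac{|A||B|}{|V|}+\lambda\sqrt{|A||B|}\Big).
\]
\end{theorem}

The latter is the expander mixing lemma for a power of the
Margulis--Gabber--Galil graph. That graph is given by eight affine
permutations and its nontrivial eigenvalues are at most $5\sqrt2$ in
absolute value.

From it we get the graph for our inner system, by the familiar device of
placing a small expander at each vertex \cite{SS96,AC02}. We include the
proof because we need several properties at once. Throughout the paper,
$d=160$.

\begin{lemma}\label{lem:inner}
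There are constants $0<\kappa\le1/3$ and $D$, with $D$ a power of two, such
that for every $m=4^aD/2$ with $a\ge1$ there is a bipartite graph with left
side $\bits\times[m]$, right side $[m]$ and left degree $d$ in which
\begin{enumerate}[label=(\roman*),nosep]
\item every right vertex has degree between $1$ and $D$,
\item two distinct left vertices have at most $8$ common neighbors,
\item every set $S$ of at most $\kappa m$ left vertices has at least
  $38|S|$ unique neighbors, and
\item the neighbor function has circuits of size $O(\log m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a $(\kappa_0D,80,78)$-expander with sides $[D]$ and $[D/4]$,
where $\kappa_0\le1/2$ is a constant independent of $D$ and $D$ is large.
Let each left vertex draw $80$ distinct neighbors at random, one after the
other. Within a set of $j$ left vertices, a draw repeats an earlier one
with conditional probability at most $640j/D$, and the set fails to expand
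only if more than $2j$ draws do so. The total probability of failure is at
most
\[
 \sum_{1\le j\le\kappa_0D}\Big(\frac{eD}{j}\Big)^j2^{80j}
 \Big(\frac{640j}{D}\Big)^{2j}\le\sum_{j\ge1}4^{-j}<1
\]
if $\kappa_0$ is small enough. As long as some right vertex is isolated,
redirect to it an edge from a right vertex of degree at least two. This
decreases no $|N(W)|$. Let $B_i\subseteq[D/4]$ be the resulting
neighborhood of $i\in[D]$. These sets cover $[D/4]$, and
$|B_i\cap B_{i'}|\le4$ for $i\ne i'$ once $\kappa_0D\ge2$.

Apply Theorem~\ref{thm:gg} with $\lambda=\kappa_0/4$. Take $V\times[D]$ as
the left side and $\bits\times V\times[D/4]$ as the right side. They have
sizes $2m$ and $m$. Call $(0,v)$ and $(1,\pi_i(v))$ the \emph{ends} of the
left vertex $(v,i)$, and join $(v,i)$ to all $(u,t)$ where $u$ is one of
its ends and $t\in B_i$. Each end belongs to exactly one left vertex for
each $i\in[D]$. This gives (i) and (ii), and (iv) is immediate.

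For (iii), let $\kappa=\kappa_0^2/2$ and $|S|\le\kappa m$. Call an end
\emph{crowded} if it belongs to more than $\kappa_0D$ members of $S$. There
are at most $z=|S|/(\kappa_0D)$ crowded ends of each of the two kinds, and
$z/|V|\le\kappa_0/4$. So the number of left vertices with two crowded ends
is at most $Dz(z/|V|+\lambda)\le|S|/2$. By Claim~\ref{clm:unique}, an
uncrowded end that belongs to $j$ members of $S$ contributes at least $76j$
unique neighbors. In total there are at least $76|S|/2$.
\end{proof}

We also need to look up many bits of a string with a circuit of linear
size. Holmgren and Rothblum \cite{HR24} showed how to do this, for many
more lookups than we require. We need to know in addition what every gate
computes, so we give a short construction for our range of parameters.

\begin{lemma}\label{lem:select}
There is a constant $c_1\ge6$ such that for all powers of two $m$ and
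$Q\ge2$ with $Q^{c_1}\le m$, a circuit of size $O(m)$ maps $y\in\bits^m$
and $j_1,\dots,j_Q\in[m]$ to $y_{j_1},\dots,y_{j_Q}$. Moreover, once the
indices are fixed, every gate computes a constant or a single bit of $y$.
\end{lemma}

\begin{proof}
Divide $y$ into $Q^6$ consecutive blocks of equal length, and set aside
$Q^5$ slots of the same length. Join each block to three independent random
slots. The probability that for some $j\le Q$ there are $j$ blocks with
fewer than $j$ neighboring slots is at most
\[
 \sum_{j=2}^Q Q^{6j}\,Q^{5j}\,(Q/Q^5)^{3j}=\sum_{j=2}^QQ^{-j}<1.
\]
By Hall's theorem we may thus fix a graph in which any $Q$ or fewer blocks
can be matched to distinct slots.

A circuit of size $Q^{O(1)}$, reading only the leading $6\log Q$ bits of
each index, finds a matching for the requested blocks. It outputs a control
bit for each edge of the graph and the slot for each request. For each
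edge, take the $\land$ of every bit of the block with the control bit. For
each slot, take the bitwise $\lor$ of the results over its edges. With at
most $6m$ gates, the requested blocks have now been moved into a string of
length $m/Q$. Answer each request from that string by a binary tree of
multiplexers $(u\land b)\lor(u'\land\lnot b)$, using $O(m/Q)$ gates.

The total size is $O(m)+Q^{O(1)}$. For fixed indices, every gate that
depends on $y$ is an $\land$ with a constant or an $\lor$ with a
constant~$0$.
\end{proof}

\subsection{Sum of Squares}

Let $P_1=0,P_2=0,\dots$ be real polynomial equations, called axioms. Each
variable $x$ comes with a twin $\bar x$, and the axioms always include
$x^2-x$, $\bar x^2-\bar x$ and $1-x-\bar x$. An \emph{SoS refutation} is an
identity
\begin{equation}\label{eq:sos}
 \sum_iM_iP_i+\sum_jR_j^2=-1 .
\end{equation}
Its \emph{monomials} are those of the polynomials $M_i$ and $R_j$, and its
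\emph{size} is their total number. Its \emph{degree} is the largest degree
of a summand in \eqref{eq:sos}.

A \emph{parity system} $\Phi$ over a finite set $X$ of variables is a
family of equations $e$ of the form $\bigoplus_{x\in A_e}x=b_e$. For a set
$S$ of equations, $\partial S$ denotes the set of variables that occur in
an odd number of them. Our systems come with a positive \emph{weight} $w$
on each variable and each equation, and the weight of a set is the sum of
the weights of its members.

Every $F:\F^X\to\R$ is a unique linear combination of the characters
$\chi_A=\prod_{x\in A}(-1)^x$, $A\subseteq X$. Let $\deg_wF$ be the largest
$w(A)$ for which $\chi_A$ has a nonzero coefficient, with $\deg_w0=0$. Then
$\deg_w(FF')\le\deg_wF+\deg_wF'$, and $\deg_wF\le w(A)$ if $F$ depends only
on the variables in $A$.

\begin{definition}
A parity system is \emph{$r$-expanding} if every equation has weight at
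most $r/2$, and $w(\partial S)\ge w(S)$ for every set $S$ of equations with
$w(S)\le r$.
\end{definition}

The next lemma is the argument of Grigoriev \cite{Gri01} and Schoenebeck
\cite{Sch08}, carried out with weights.

\begin{lemma}\label{lem:pe}
For an $r$-expanding parity system over $X$ there is a linear functional
$\pE$ on the functions $F:\F^X\to\R$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item $\pE[1]=1$,
\item $\pE[F^2]\ge0$ if $\deg_wF\le r/4$, and
\item $\pE[F]=0$ if $F$ vanishes on all solutions of an equation $e$ and
  $\deg_wF+w(A_e)\le r/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $A\subseteq X$ \emph{derivable} if $A=\partial S$ for some $S$ with
$w(S)\le r/2$. For two such sets $S,S'$, expansion gives
$w(S\sd S')\le w(\partial S\sd\partial S')$. In particular $A$ determines
$S$. Define $\pE[\chi_A]=\prod_{e\in S}(-1)^{b_e}$ for derivable $A$, and
$\pE[\chi_A]=0$ for all other $A$. Then (i) holds, and the same inequality
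shows:
\begin{equation}\label{eq:closure}
\begin{gathered}
 \text{if $A,B$ are derivable and $w(A\sd B)\le r/2$,}\\
 \text{then $A\sd B$ is derivable and }
 \pE[\chi_{A\sd B}]=\pE[\chi_A]\,\pE[\chi_B].
\end{gathered}
\end{equation}

By \eqref{eq:closure}, the relation ``$A\sd B$ is derivable'' is an
equivalence on the sets of weight at most $r/4$. Choose a representative
$A_C$ in each class $C$. For $F=\sum_A\hat F_A\chi_A$ with
$\deg_wF\le r/4$, \eqref{eq:closure} gives
\[
 \pE[F^2]=\sum_C\Big(\sum_{A\in C}\hat F_A\,\pE[\chi_{A\sd A_C}]\Big)^2\ge0 .
\]

For (iii), note that $A_e$ is derivable. If $w(A)+w(A_e)\le r/2$, then by
\eqref{eq:closure} the set $A$ is derivable exactly when $A\sd A_e$ is, and
$\pE[\chi_{A_e}\chi_A]=(-1)^{b_e}\pE[\chi_A]$ in both cases. A function $F$
that vanishes on the solutions of $e$ satisfies
$F=-(-1)^{b_e}\chi_{A_e}F$. Hence $\pE[F]=-\pE[F]$.
\end{proof}

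\subsection{Restrictions}

An \emph{affine restriction} $\rho$ keeps a subset $X'\subseteq X$ of the
variables and replaces every other variable by an $\F$-affine function of
$X'$, possibly a constant. It turns a function $F$ on $\F^X$ into a
function $F|_\rho$ on $\F^{X'}$. It turns a parity system $\Phi$ into a
system $\Phi|_\rho$ over $X'$, from which we delete the equations that
become $0=0$. The remaining variables and equations keep their weights.

\subsection{The Circuit Size Formula}

We use the encoding of \cite{AR23}. The gates are $1,\dots,s$ in
topological order, gate $s$ is the output, and each gate $v$ has two
incoming wires $a\in\{1,2\}$. The \emph{structure variables} are the bits
$\V{ConstantValue}(v,a)$ and the members of the following groups:
\begin{itemize}[nosep]
\item $\V{IsNeg}(v)$, $\V{IsOr}(v)$, $\V{IsAnd}(v)$;
\item $\V{IsFromConst}(v,a)$, $\V{IsFromInput}(v,a)$, $\V{IsFromGate}(v,a)$;
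\item $\V{IsInput}(v,a,i)$ for $i\in[n]$;
\item $\V{IsGate}(v,a,u)$ for $u<v$.
\end{itemize}
The \emph{structure axioms} say that each nonempty group sums to $1$, and
that in groups of the last two kinds the product of two distinct variables
is $0$.

For each $\alpha\in\bits^n$ there are \emph{evaluation variables}
$\V{In}_\alpha(v,a)$ and $\V{Out}_\alpha(v)$. They are subject to the
\emph{wire axioms}
\begin{align*}
 \V{IsFromConst}(v,a)\,\big(\V{In}_\alpha(v,a)-\V{ConstantValue}(v,a)\big)&=0,\\
 \V{IsFromInput}(v,a)\,\V{IsInput}(v,a,i)\,\big(\V{In}_\alpha(v,a)-\alpha_i\big)&=0,\\
 \V{IsFromGate}(v,a)\,\V{IsGate}(v,a,u)\,\big(\V{In}_\alpha(v,a)-\V{Out}_\alpha(u)\big)&=0,
\end{align*}
the \emph{gate axioms}
\begin{align*}
 \V{IsNeg}(v)\,\big(\V{Out}_\alpha(v)-\overline{\V{In}_\alpha(v,1)}\big)&=0,\\
 \V{IsOr}(v)\,\big(\V{Out}_\alpha(v)-1+\overline{\V{In}_\alpha(v,1)}\cdot\overline{\V{In}_\alpha(v,2)}\big)&=0,\\
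 \V{IsAnd}(v)\,\big(\V{Out}_\alpha(v)-\V{In}_\alpha(v,1)\cdot\V{In}_\alpha(v,2)\big)&=0,
\end{align*}
and the \emph{output axioms} $\V{Out}_\alpha(s)=f(\alpha)$. All of these
together form $\Circ_s(f)$. Setting every $\V{IsNeg}(v)$ to $0$ gives
$\CircM_s(f)$.

\section{On Circuits and Parity Systems}\label{sec:framework}

Let $\Phi$ be a parity system over $X$. Let $\G$ be a class of functions
$\F^X\to\bits$ that contains the constants and is closed under
$g\mapsto1-g$. We will replace each variable of $\Circ_s(f)$ by a member of
$\G$, in such a way that every axiom follows from a single equation
of~$\Phi$.

A \emph{keyed circuit} has the ordinary inputs $\xi_1,\dots,\xi_n$, some
further \emph{key inputs}, and one output gate. Its \emph{nodes} are its
gates, its inputs and the two constants. Its size is the number of gates
plus the number of key inputs.

\begin{definition}\label{def:sim}
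A \emph{$(\Phi,\G)$-simulation} of $f$ is a keyed circuit together with a
\emph{label} $g_{\alpha,v}\in\G$ for each $\alpha\in\bits^n$ and each node
$v$, such that the following holds.
\begin{enumerate}[label=(S\arabic*),nosep]
\item The input $\xi_i$ has the constant label $\alpha_i$, the constants
  are labelled by their values, and the label of a key input does not
  depend on $\alpha$.
\item The output gate has the constant label $f(\alpha)$.
\item For each $\alpha$ and each gate $v$ there is an equation of $\Phi$ on
  whose solutions $g_{\alpha,v}$ equals the operation of $v$ applied to the
  labels of its predecessors.
\end{enumerate}
The simulation is \emph{monotone} if the circuit has no $\lnot$ gates.
\end{definition}

Monomials will become products of members of $\G$, with any number of
factors. The next definition asks for a random restriction that simplifies
such products and keeps $\Phi$ hard.

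\begin{definition}\label{def:robust}
The pair $(\Phi,\G)$ is \emph{$(r,h,\theta)$-robust} if there is a random
affine restriction $\rho$ with the following properties.
\begin{enumerate}[label=(R\arabic*),nosep]
\item For every outcome, $\deg_wg|_\rho\le h$ for all $g\in\G$, and
  $w(A_e)\le h$ for all equations $e$ of $\Phi|_\rho$.
\item With probability at least $1/2$, the system $\Phi|_\rho$ is
  $r$-expanding.
\item For every product $F$ of members of $\G$, we have
  $\Pr[\deg_wF|_\rho>r/4]\le\theta$.
\end{enumerate}
\end{definition}

Both theorems are derived from the following lemma.

\begin{lemma}\label{lem:transfer}
Let $(\Phi,\G)$ be $(r,h,\theta)$-robust with $r\ge16h$, and let $f$ have a
$(\Phi,\G)$-simulation of size at most $s$. Then every SoS refutation of
$\Circ_s(f)$ has at least $1/(2\theta)$ distinct monomials of degree
greater than $r/(4h)$. If the simulation is monotone, the same is true for
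$\CircM_s(f)$.
\end{lemma}

\begin{proof}
Remove the gates that do not lead to the output. Turn each key input into a
gate $0\lor b$, where $b$ is a constant whose value is left open. Pad the
circuit at the beginning with gates $0\lor0$, labelled $0$, until it has
$s$ gates. Connect the second wire of each $\lnot$ gate to the
constant~$0$.

Now substitute functions on $\F^X$ for the variables of the formula. The
variable $\V{ConstantValue}$ of each open constant becomes the label of its
key input, which is well defined by (S1). All other structure variables
become the constants that describe the circuit. In a group that the circuit
does not use, we set the first variable to $1$ and the others to $0$. The
variable $\V{Out}_\alpha(v)$ becomes $g_{\alpha,v}$, and
$\V{In}_\alpha(v,a)$ becomes the label of the source of that wire. The twin
of a variable that becomes $g$ becomes $1-g$. For a monotone simulation,
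all $\V{IsNeg}(v)$ become $0$, as $\CircM_s(f)$ requires.

The Boolean, twin, structure, wire and output axioms all become the zero
function. By (S3), each gate axiom becomes a function that vanishes on the
solutions of some equation of $\Phi$, and it is a multilinear expression in
at most three labels. Each monomial becomes a product of members of $\G$.

Suppose that a refutation \eqref{eq:sos} has fewer than $1/(2\theta)$
monomials of degree greater than $r/(4h)$. By (R2), (R3) and a union bound,
there is a $\rho$ such that $\Phi|_\rho$ is $r$-expanding and all these
monomials have $\deg_w\le r/4$ after substitution and restriction. By (R1)
the other monomials have this property as well. Thus \eqref{eq:sos} becomes
an identity of functions in which every $M_i$ and $R_j$ has
$\deg_w\le r/4$.

Apply the functional that Lemma~\ref{lem:pe} provides for $\Phi|_\rho$. We
get $\pE[R_j^2]\ge0$ for all $j$. Each $M_iP_i$ is either zero, or vanishes
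on the solutions of an equation $e$ of $\Phi|_\rho$ and satisfies
\[
 \deg_w(M_iP_i)+w(A_e)\le r/4+3h+h\le r/2 .
\]
So $\pE[M_iP_i]=0$ for all $i$. We conclude that $-1\ge0$, a contradiction.
\end{proof}

\section{Lower Bounds for General Circuits}\label{sec:general}

Let $\kappa$ and $D$ be the constants of Lemma~\ref{lem:inner}. Call $m$
\emph{admissible} if $m=4^aD/2$ for some integer $a\ge1$. Most of this
section is the proof of the following lemma.

\begin{lemma}\label{lem:key}
There are constants $c_2,C,\delta_0>0$ such that for all $n\ge2$, all
admissible $m\ge n^{c_2}$ and every $f:\bits^n\to\bits$, there is a
$(\kappa m,\,d+1,\,2^{-\delta_0m})$-robust pair $(\Phi,\G)$ such that $f$
has a $(\Phi,\G)$-simulation of size at most $Cm$.
\end{lemma}

\subsection{The Parity System}

\paragraph{Parameters.}
With $c_1$ from Lemma~\ref{lem:select}, fix $\gamma=1/(50c_1)$ and put
\[
 r=\kappa m,\quad \eta=m^{-\gamma},\quad K=\lceil m^{1+\gamma}\rceil,\quad
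 L=\lceil3\gamma\log m\rceil,\quad \nu=n+4+2\log m .
\]
Take the graph of Theorem~\ref{thm:guv} with $\eps=1/24$ and replace each
right vertex by $\nu$ copies. The result is a $(K,k,\frac{23}{24}k)$-expander
$\Gamma$ with left side $\bits^\nu$ and degree $k=\nu k_0$. It has at most
$k^2K^{1+\gamma}$ right vertices, and its neighbor function has circuits of
size $\nu^{O(1)}$.

We choose $c_2$ last. Since $m\ge n^{c_2}\ge2^{c_2}$, we may assume that
$m$ exceeds any given constant and that any given power of $\nu$ is at most
$m^\gamma$. In particular,
\begin{equation}\label{eq:params}
 k\ge n+4+2\log m,\qquad k^6\le m^\gamma,\qquad
 k^2K^{1+\gamma}\le m^{1+3\gamma}\le2^Lm .
\end{equation}

\paragraph{Inner equations.}
There is a variable $y_{\sigma,i}$ for every binary string $\sigma$ of
length at most $L$ and every $i\in[m]$. Let $N(b,i)$ be the neighborhood of
$(b,i)$ in the graph of Lemma~\ref{lem:inner}. For $|\sigma|<L$,
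$b\in\bits$ and $i\in[m]$ we have the equation
\begin{equation}\label{eq:inner}
 y_{\sigma b,i}=\bigoplus_{j\in N(b,i)}y_{\sigma,j},
\end{equation}
which we call the \emph{defining equation} of $y_{\sigma b,i}$. The
variables $y_{\emptyset,i}$ indexed by the empty string form the
\emph{key}. The $2^Lm$ variables with $|\sigma|=L$ form the \emph{table}.
By \eqref{eq:params} we can identify the right vertices of $\Gamma$ with
distinct table variables, reading the binary expansion of a vertex number
as a pair $(\sigma,i)$.

By Lemma~\ref{lem:inner}, every $y$ variable occurs in at least one and at
most $D+1$ inner equations, and two distinct inner equations share at most
$8$ variables. A table variable occurs in no inner equation except its
defining one, and an inner equation contains at most one table variable.

\paragraph{Outer equations.}
Let $H$ be the directed graph with vertices $(0,\beta)$ and $(1,\beta)$ for
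all binary strings $\beta$ of length at most $n$, and with edges
\[
 (0,\beta)\to(0,\beta b),\qquad (0,\alpha)\to(1,\alpha),\qquad
 (1,\beta b)\to(1,\beta),
\]
where $|\beta|<n$, $b\in\bits$ and $\alpha\in\bits^n$. It has fewer than
$2^{n+3}$ edges. The vertices $(0,\emptyset)$ and $(1,\emptyset)$ are its
\emph{roots}, and the four edges that touch them are the \emph{root edges}.
For each $\alpha$, let $\Pi_\alpha$ be the path of $2n+1$ edges from the
first root to the second through the edge $(0,\alpha)\to(1,\alpha)$. Put
$b_e=f(\alpha)$ for that edge, and $b_e=0$ for the edges of the other two
kinds.

Name each edge by a string in $\bits^\nu$, consisting of two bits for its
kind, the string $\beta b$ or $\alpha$, and the padding $10\cdots0$. Let
$z_{e,1},\dots,z_{e,k}$ be the table variables adjacent in $\Gamma$ to the
name of $e$. Introduce a variable $x_u$ for every vertex $u$ other than the
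roots, and let $x_u$ stand for $0$ if $u$ is a root. For each edge
$e=(u,v)$ we have the equation
\begin{equation}\label{eq:outer}
 x_u\oplus z_{e,1}\oplus\dots\oplus z_{e,k}\oplus x_v=b_e .
\end{equation}
We identify an edge with its equation, and for $j\in[k]$ we write
\[
 p_{e,j}=x_u\oplus z_{e,1}\oplus\dots\oplus z_{e,j-1}.
\]

\paragraph{Weights and labels.}
The system $\Phi$ consists of all inner and outer equations. The variables
$y_{\sigma,i}$ with $|\sigma|<L$ are \emph{heavy} and have weight $1$. The
table variables and the $x_u$ are \emph{light} and have weight $\eta$.
Inner equations have weight $1$, and outer equations have weight $\eta$.

The class $\G$ consists of the following functions with values in $\bits$.
\begin{itemize}[nosep]
\item \emph{Inner functions} depend only on a proper subset of the $d+1$
  variables of one inner equation. They include the constants and each
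  single $y$ variable.
\item \emph{Outer functions} have the form $\phi(p_{e,j},z_{e,j})$ for an
  edge $e$, an index $j\in[k]$ and a map $\phi:\F^2\to\bits$.
\end{itemize}

\subsection{The Circuit}

\begin{claim}\label{clm:circuit}
The function $f$ has a $(\Phi,\G)$-simulation of size $O(m)$.
\end{claim}

\begin{proof}
The circuit has $m$ key inputs, labelled
$y_{\emptyset,1},\dots,y_{\emptyset,m}$. It works in four stages, which we
describe together with their labels for an input $\alpha$. Unless we say
otherwise, the label of a gate is its operation applied to the labels of
its predecessors, so that (S3) holds trivially.

\emph{Stage 1: addresses.}
For each edge $e$ of $\Pi_\alpha$ and each $j\in[k]$, compute the index
$(\sigma,i)$ of the table variable $z_{e,j}$. Expand this index into a
complete $d$-ary tree of depth $L$, in which the children of a vertex with
index $(\sigma b,i)$ have the indices $(\sigma,i')$ for $i'\in N(b,i)$. The
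shape of these trees does not depend on $\alpha$. As $3\log d<22$, their
total number of leaves is
\[
 (2n+1)\,k\,d^L\le2k^2\cdot d\,m^{22\gamma}\le m^{23\gamma}.
\]
The stage uses $\nu^{O(1)}+O(m^{23\gamma}\log m)=O(m)$ gates. It does not
read the key, so all its labels are constants.

\emph{Stage 2: key bits.}
The leaves carry indices of key variables. Pad their number to a power of
two $Q\le m^{24\gamma}$. Since $Q^{c_1}\le m$, Lemma~\ref{lem:select}
fetches the corresponding key inputs with $O(m)$ gates. Every label is a
constant or a single key variable.

\emph{Stage 3: table entries.}
At each internal vertex of the trees, place a fixed circuit for the parity
of $d$ bits and feed it the outputs of the children. We maintain that the
output at a vertex with index $(\sigma,i)$ has the label $y_{\sigma,i}$. So
the inputs at an internal vertex are labelled by the variables on the right
of an equation \eqref{eq:inner}. All gates of this parity circuit except
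its output get their default labels, which are inner functions. The output
gate gets the variable on the left of the equation. This agrees with the
default label on all solutions of the equation, so (S3) holds. The stage
uses $O(Q)$ gates and produces nodes labelled $z_{e,j}$ for all $e$ on
$\Pi_\alpha$ and all $j\in[k]$.

\emph{Stage 4: the running sum.}
Start with the constant $0$ and add these $(2n+1)k$ bits one at a time, in
the order of the path and, within an edge, in the order of $j$. Each step
$(e,j)$ is a fixed circuit for the parity of two bits. The last step gives
the output of the whole circuit.

Let $t_e\in\F$ be the sum of $b_{e'}$ over the edges $e'$ that precede $e$
on $\Pi_\alpha$. We maintain that the sum entering step $(e,j)$ has the
label $t_e\oplus p_{e,j}$. This is true at the start, since the first edge
leaves a root. The default labels in step $(e,j)$ are then outer functions,
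and for $j<k$ the default label of its output is $t_e\oplus p_{e,j+1}$, as
required. To the output of step $(e,k)$, where $e=(u,v)$, we give instead
the label
\[
 t_e\oplus b_e\oplus x_v .
\]
On the solutions of \eqref{eq:outer} this equals the default label
$t_e\oplus p_{e,k}\oplus z_{e,k}$, so (S3) holds. If $e$ is followed by an
edge $e'$, the new label is the outer function $t_{e'}\oplus p_{e',1}$. If
$e$ is the last edge, then $x_v=0$ and the label is the constant
$f(\alpha)$, which gives (S2). The stage uses $O(nk)$ gates.
\end{proof}

\subsection{The Random Restriction}

Two distinct inner equations \emph{conflict} if they share a variable, or
if both share a variable with some third inner equation. Two distinct outer
equations conflict if their edges have a common endpoint. An inner equation
never conflicts with an outer one. The resulting conflict graph has maximum
degree at most an absolute constant $\Delta$.

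Make the following random choices, all independently. Each equation is
\emph{marked} with probability $1/64$. Each inner equation draws one of its
$2^d$ solutions uniformly, and each edge draws a uniform pair
$(j,b)\in[k]\times\F$. An equation is \emph{selected} if it is marked, no
equation in conflict with it is marked, and it is not a root edge. The
restriction $\rho$ acts as follows.
\begin{itemize}
\item The variables of a selected inner equation are fixed to the solution
  that it drew.
\item For a selected edge $e=(u,v)$ that drew $(j,b)$, we substitute
  \[
   x_u:=b\oplus\bigoplus_{i<j}z_{e,i},\qquad
   x_v:=b\oplus b_e\oplus\bigoplus_{i\ge j}z_{e,i},
  \]
  with any fixed table variables replaced by their values. Note that
  $p_{e,j}$ becomes the constant $b$.
\end{itemize}
Selected inner equations have no common variables and selected edges form a
matching, so $\rho$ is well defined. Every selected equation becomes $0=0$.

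After restriction, all the outer functions of a given edge together depend
on at most $2k$ variables, and an outer equation contains at most $3k$
variables. These variables are light, and $3k\eta\le1$. Inner functions and
inner equations involve at most $d+1$ variables. Hence (R1) holds with
$h=d+1$. The next two claims give (R2) and (R3).

\begin{claim}\label{clm:expand}
With probability at least $1/2$, the system $\Phi|_\rho$ is $r$-expanding.
\end{claim}

\begin{proof}
A table variable is fixed only if its defining equation is marked. For a
given edge $e$, the probability that more than $k/2$ of the variables
$z_{e,j}$ are fixed is therefore at most $2^k64^{-k/2}=4^{-k}$. There are
fewer than $2^{n+3}$ edges and $k\ge n+4$, so with probability at least
$1/2$ this happens for no edge. Consider such a $\rho$.

Every equation has weight at most $1\le r/2$. Let $S$ be a set of equations
of $\Phi|_\rho$, with inner part $\Sin$ and outer part $\Sout$, such that
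$w(S)=|\Sin|+\eta|\Sout|\le r$. No equation in $S$ is selected. We count
the heavy and the light variables of $\partial S$ separately.

Since $|\Sin|\le\kappa m$, we can apply Lemma~\ref{lem:inner}(iii) for each
$\sigma$ to the equations \eqref{eq:inner} of $\Sin$ with that $\sigma$.
This shows that, before restriction, at least $38|\Sin|$ heavy variables
occur in exactly one right-hand side in $\Sin$. At most $|\Sin|$ of them
also occur as a left-hand side in $\Sin$. An equation in $\Sin$ shares
variables with at most one selected inner equation, because two such
equations would conflict. So it contains at most $8$ fixed variables. Outer
equations contain no heavy variables, even after restriction. Hence
$\partial S$ contains at least $29|\Sin|$ heavy variables.

Let $W$ consist of $\Sout$ and of the selected edges that share an endpoint
with an edge of $\Sout$. The selected edges form a matching, so
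$|W|\le3|\Sout|\le3r/\eta\le K$. By Claim~\ref{clm:unique}, the variable
$z_{e,j}$ is a unique neighbor of $W$ in $\Gamma$ for all but at most
$k|W|/12\le k|\Sout|/4$ pairs $(e,j)\in W\times[k]$. It is fixed for at
most $k|\Sout|/2$ pairs in $\Sout\times[k]$. This leaves at least
$k|\Sout|/4\ge|\Sout|$ unfixed table variables that are adjacent to an edge
of $\Sout$ and to no other edge of $W$.

The expressions that $\rho$ substitutes into the equations of $\Sout$ use
only neighbors of selected edges of $W$. So each of the variables just
found occurs in exactly one restricted equation of $\Sout$. At most
$|\Sin|$ of them occur in $\Sin$. Altogether,
\[
 w(\partial S)\ge29|\Sin|+\eta\big(|\Sout|-|\Sin|\big)\ge w(S).\qedhere
\]
\end{proof}

\begin{claim}\label{clm:kill}
For every product $F$ of members of $\G$, we have
$\Pr[\deg_wF|_\rho>r/4]\le2^{-\Omega(m)}$.
\end{claim}

\begin{proof}
Call a set of equations \emph{scattered} if its members are pairwise at
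distance at least $3$ in the conflict graph. For the members of a scattered
set, the outcomes (whether the equation is selected, and what it drew) are
mutually independent. At most $\Delta'=\Delta^2+1$ equations are within
distance $2$ of a given one, so any $t$ equations include a scattered set
of size at least $t/\Delta'$. Every equation other than a root edge is
selected with probability at least $q=\frac1{64}(\frac{63}{64})^\Delta$,
independently of what it drew.

Discard the factors of $F$ that are identically $1$. For each remaining
factor fix a representation as an inner function of some equation or as an
outer function of some edge. Write $F=\Fin\Froot\Fout$, where $\Fin$
collects the inner factors, $\Froot$ the outer factors on root edges, and
$\Fout$ the other outer factors. We show that each of $\Fin$ and
$\Froot\Fout$ has $\deg_w\le r/8$ after restriction, except with
probability $2^{-\Omega(m)}$.

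\emph{Inner factors.}
Let $I$ be the set of inner equations used by $\Fin$. If
$|I|\le r/(8(d+1))$, then $\deg_w\Fin|_\rho\le r/8$ for every $\rho$.
Otherwise take a scattered subset of $I$ of size at least
$|I|/\Delta'=\Omega(m)$, and one factor for each of its equations. This
factor is $0$ under some assignment to a proper subset of the variables of
the equation, and any such assignment extends to a solution. So the chosen
factors are set to $0$ by independent events of probability at least
$q2^{-d}$ each. Hence $\Fin|_\rho=0$ except with probability
$2^{-\Omega(m)}$.

\emph{Outer factors.}
Let $T$ be the set of table variables that appear as the second argument in
a factor $\phi(p_{e,j},z_{e,j})$ of $\Fout$. We distinguish two cases.

Suppose first that $|T|\ge k^2m$. Choose one factor for each variable in
$T$. An edge accounts for at most $k$ of these, so we can keep $km$ factors
with distinct edges and distinct second arguments. Associate with each of
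them two equations, namely its edge and the defining equation of its second
argument. Greedily choose at least $km/(2\Delta')$ of the factors such that
all their associated equations form a scattered set.

Consider a chosen factor $\phi(p_{e,j},z_{e,j})$, and let $\phi(b,b')=0$.
With probability at least $q/(2k)$, the edge $e$ is selected and draws
$(j,b)$. With probability at least $q/2$, the defining equation of
$z_{e,j}$ is selected and gives it the value $b'$. If both happen, the
factor becomes $0$. All these events are independent, so
\[
 \Pr[\Fout|_\rho\ne0]\le\Big(1-\frac{q^2}{4k}\Big)^{km/(2\Delta')}
 \le\exp\Big(-\frac{q^2m}{8\Delta'}\Big).
\]

Suppose now that $|T|<k^2m$. For $\zeta\in\F^T$, let $J_\zeta$ be the
indicator function of the event that the variables in $T$ take the values
$\zeta$. Let $F_\zeta$ be obtained from $\Fout$ by replacing the second
argument of every factor by its value under $\zeta$, leaving the first
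argument as it is. Then
\begin{equation}\label{eq:split}
 \Fout=\sum_{\zeta\in\F^T}J_\zeta F_\zeta ,
\end{equation}
and each $F_\zeta$ is either zero or a product of indicators of conditions
of the form $p_{e,j}=b$. Call $\zeta$ \emph{wide} if $F_\zeta$ is such a
product and its conditions involve more than $k^4m$ distinct edges.

A condition $p_{e,j}=b$ is falsified if $e$ is selected and draws
$(j,b\oplus1)$. Passing to a scattered set of edges, we get for every wide
$\zeta$ that
\[
 \Pr[F_\zeta|_\rho\ne0]\le\Big(1-\frac q{2k}\Big)^{k^4m/\Delta'}
 \le\exp\Big(-\frac{qk^3m}{2\Delta'}\Big)\le2^{-2k^2m},
\]
because $k\ge\log m$ exceeds any given constant. There are at most
$2^{k^2m}$ choices of $\zeta$. So, except with probability $2^{-m}$, all
wide terms of \eqref{eq:split} become zero. After restriction, each other
term depends on at most $k^2m+2k\cdot k^4m\le3k^5m$ variables, and $\Froot$
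depends on at most $8k$ variables. All of these are light. Since
$\eta\le k^{-6}$,
\[
 \deg_w(\Froot\Fout)|_\rho\le\eta\,(8k+3k^5m)\le4m/k\le r/8 .\qedhere
\]
\end{proof}

All constants in Claims~\ref{clm:circuit}--\ref{clm:kill} are absolute, so
Lemma~\ref{lem:key} is proved. The main theorem now follows.

\begin{restateA}
There are constants $c,\delta>0$ such that for all $n\ge2$, all $s\ge n^c$
and every $f:\bits^n\to\bits$, any SoS refutation of $\Circ_s(f)$ contains
at least $2^{\delta s}$ distinct monomials of degree at least $\delta s$.
\end{restateA}

\begin{proof}
Let $m$ be the largest admissible number with $Cm\le s$. If $c$ is large
enough, then $m$ exists, $m\ge s/(4C)\ge n^{c_2}$, and
$\kappa m\ge16(d+1)$. By Lemmas~\ref{lem:key} and~\ref{lem:transfer}, any
refutation has at least $2^{\delta_0m-1}=2^{\Omega(s)}$ distinct monomials
of degree greater than $\kappa m/(4(d+1))=\Omega(s)$.
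\end{proof}

\section{Lower Bounds for Monotone Circuits}\label{sec:monotone}

Berkowitz's construction \cite{Ber82} can be applied to a simulation
without changing the parity system or the class of labels.

\begin{lemma}\label{lem:monotone}
If an $\ell$-slice function $f$ on $n$ bits has a $(\Phi,\G)$-simulation of
size $t$, then it has a monotone $(\Phi,\G)$-simulation of size $O(t+n^3)$.
\end{lemma}

\begin{proof}
Let $\mathrm{Th}_j(\xi)$ be $1$ exactly when $\xi$ has Hamming weight at
least $j$. Dynamic programming gives monotone circuits of size $O(n^2)$ for
these functions. Compute $\mathrm{Th}_\ell(\xi)$ and
$\mathrm{Th}_{\ell+1}(\xi)$. For each $i$, also compute the value
$\xi_i^*$ of $\mathrm{Th}_\ell$ on $\xi$ with its $i$th bit set to $0$. On
inputs of weight $\ell$ we have $\xi_i^*=1-\xi_i$. All these gates are
labelled by their values on $\alpha$.

Each input or constant $v$ of the given circuit gets a companion $v^*$. The
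companion of $\xi_i$ is $\xi_i^*$, and that of a constant is the opposite
constant. The companion of a key input with label $g$ is a new key input
with label $1-g$. For each such $v$, add the gates
\[
 v^+=(v\land\mathrm{Th}_\ell)\lor\mathrm{Th}_{\ell+1},\qquad
 v^-=(v^*\land\mathrm{Th}_\ell)\lor\mathrm{Th}_{\ell+1}.
\]
They get their default labels, each of which is a constant or the label of
$v$ or $v^*$. Then go through the gates $v$ of the given circuit in order.
If $v=u_1\land u_2$, add $v^+=u_1^+\land u_2^+$ and $v^-=u_1^-\lor u_2^-$.
Treat $\lor$ gates dually. If $v=\lnot u$, let $v^+$ be the node $u^-$ and
let $v^-$ be the node $u^+$. The new output is $v^+$, where $v$ is the old
output. This circuit is monotone and has size $O(t+n^3)$.

If $\alpha$ has weight $\ell$, label $v^+$ by $g_{\alpha,v}$ and $v^-$ by
$1-g_{\alpha,v}$. For inputs and constants these are the default labels.
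For a gate $v=\lnot u$, whose nodes are shared with $u$, this presupposes
$g_{\alpha,v}=1-g_{\alpha,u}$, which a general simulation need not satisfy.
In that case we add the two separate gates $v^+=u^-\lor u^-$ and
$v^-=u^+\lor u^+$ instead, and we do so for all $\lnot$ gates. Then (S3)
holds for $v^+$ and $v^-$ by De Morgan's laws, with the same equation as
for $v$.

If $\alpha$ has weight other than $\ell$, then for every input or constant
$v$ the default labels of $v^+$ and $v^-$ are the constant $f(\alpha)$. We
give this label to all other nodes $v^\pm$ as well, and (S3) holds
trivially. In both cases the output has the label $f(\alpha)$.
\end{proof}

\begin{restateB}
There are constants $c,\delta>0$ such that for all $n\ge2$, all $s\ge n^c$
and every slice function $f$ on $n$ bits, any SoS refutation of
$\CircM_s(f)$ contains at least $2^{\delta s}$ distinct monomials of degree
at least $\delta s$.
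\end{restateB}

\begin{proof}
For admissible $m\ge n^{\max(c_2,3)}$, Lemmas~\ref{lem:key}
and~\ref{lem:monotone} give a $(\kappa m,d+1,2^{-\delta_0m})$-robust pair
and a monotone simulation of $f$ of size at most $C'm$, where $C'$ is an
absolute constant. Take the largest admissible $m$ with $C'm\le s$. For $c$
large enough, this $m$ is $\Omega(s)$ and satisfies both the bound above
and $\kappa m\ge16(d+1)$. Now apply Lemma~\ref{lem:transfer}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

For $s\ge n^c$, the SoS degree of $\Circ_s(f)$ is now known up to a
constant factor. Three questions remain.

\paragraph{The Exact Size}
Is the minimum size $2^{\Theta(s\log s)}$? Our reduction fixes the wiring
of the circuit and leaves only $O(s)$ bits of its description open. A
matching bound would presumably have to use the wiring as well.

\paragraph{Small Circuits}
The constant $c$ in our proof is large, and we have not tried to optimize
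it. It would be interesting to know whether the degree is $\Omega(s)$
already for $s$ close to $n$.

\paragraph{General Monotone Functions}
Theorem~\ref{thm:mon} is still limited to slice functions. We do not answer
the question from \cite{AR23} of whether SoS can efficiently prove monotone
circuit lower bounds for some other monotone function.

\appendix

\section{On the CNF Encoding}\label{app:cnf}

Razborov's formula \cite{Razb98} is a CNF of constant width. In the version
given in \cite[Appendix~A]{AR23}, each wire, gate and output axiom is
replaced by clauses over the same variables that express the same
condition. The structure axioms are expressed with the help of extension
variables for the disjunctions $\bigvee_{j\le i}\V{IsInput}(v,a,j)$ and
$\bigvee_{u'\le u}\V{IsGate}(v,a,u')$. A clause is given to SoS as the
product of the negations of its literals.

Theorems~\ref{thm:main} and~\ref{thm:mon} hold for this encoding too. The
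encoding enters only through the proof of Lemma~\ref{lem:transfer}. The
substitution there turns all variables $\V{IsInput}$ and $\V{IsGate}$ into
constants, so we can replace each extension variable by the constant value
of its disjunction. Then all clauses except those of the gate axioms become
the zero function. A clause of a gate axiom becomes a product of a constant
and at most three members of $\G$, and by (S3) it vanishes on the solutions
of one equation of $\Phi$. These are the only properties of the axioms that
the rest of that proof uses.

\end{document}
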